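\documentclass[12pt,twoside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\hx}{\hat x}
\newcommand{\bm}{\bar m}
\DeclareMathOperator{\dv}{div}

\title{Optimal thresholds in the rigidity of $L^2$-almost CMC surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} \textit{For closed surfaces in $\RR^3$ with $\int H^2\le 32\pi(1-\alpha)$, we determine how small $\int|H-\bar H|^2$ has to be, as $\alpha\to0$, in order to force rigidity. The threshold is $(64\pi+o(1))\alpha/|\log\alpha|$ for the topological rigidity and $(24\pi+o(1))\alpha^2$ for the bi-Lipschitz rigidity. Genus at least $g$ first appears at $g$ times the former threshold.}

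\section{Introduction}

By Alexandrov's theorem, a closed connected embedded surface in $\RR^3$ with constant mean curvature (CMC) is a round sphere. This statement is not stable, since several spheres joined by thin necks can have almost constant mean curvature. Such bubbling has been studied in \cite{CM,DMMN,JN}. One way to exclude it is to keep the Willmore energy below that of two spheres:
\begin{equation}\label{will}
\int_\Sigma H^2\le 32\pi(1-\alpha).
\end{equation}
Here $H$ is the sum of the principal curvatures. With $\bar H$ the average of $H$, put
\[
\eps(\Sigma)=\int_\Sigma|H-\bar H|^2,\qquad \delta(\Sigma)=32\pi-\int_\Sigma H^2 .
\]
Bi and Zhou proved the following result, first with an unspecified modulus of continuity \cite[Theorem 1.2]{BZ1} and then with the linear rate \cite[Theorem 1.2]{BZ2}.

\begin{theorem}[\textbf{Bi--Zhou}]\label{BZ}
For $\alpha\in(0,\frac12)$ there are $\eps_\alpha,C_\alpha>0$ such that a closed immersed surface $\Sigma$ with \eqref{will} and $\eps(\Sigma)\le\eps_\alpha$ is an embedded sphere. Moreover, after a translation and a scaling to enclosed volume $\frac{4\pi}3$, there is a conformal parametrization $F:\Sp^2\to\Sigma$, with $dF\otimes dF=e^{2u}g_{\Sp^2}$, such that for $C=C_\alpha$
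\begin{equation}\label{lin}
\|F-id_{\Sp^2}\|_{W^{2,2}}+\|u\|_{L^\infty}\le C\|H-\bar H\|_{L^2}.
\end{equation}
\end{theorem}

Julin, Morini, Oronzio and Spadaro \cite{JMOS} obtained the topological rigidity and a sharp perimeter estimate under an area bound in place of \eqref{will}. All these results keep a fixed distance from the two-sphere configuration, and they do not say how small $\eps_\alpha$ must be. We answer this question with sharp constants. The two conclusions of Theorem \ref{BZ} turn out to have thresholds of different orders.

\begin{theorem}[\textbf{Optimal topological rigidity}]\label{top}
For $g\ge1$, let $\mathcal E_g(\alpha)$ be the infimum of $\eps(\Sigma)$ among all closed immersed surfaces of genus at least $g$ satisfying \eqref{will}. Then
\[
\mathcal E_g(\alpha)=(64\pi g+o(1))\frac{\alpha}{|\log\alpha|}\qquad\text{as }\alpha\to0 .
\]
In particular, for small $\alpha$, \eqref{will} and $\eps(\Sigma)\le c\alpha/|\log\alpha|$ imply $\Sigma\approx S^2$ if $c<64\pi$, and they do not if $c>64\pi$.
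\end{theorem}

\begin{theorem}[\textbf{Optimal bi-Lipschitz rigidity}]\label{met}
Let $c<24\pi$ and $0<\alpha<\alpha_0(c)$. If a closed immersed surface satisfies \eqref{will} and $\eps(\Sigma)\le c\alpha^2$, then \eqref{lin} holds with an absolute constant $C$. If $c>24\pi$, there are embedded spheres satisfying both hypotheses which converge to two tangent spheres as $\alpha\to0$.
\end{theorem}

Since \eqref{will} becomes weaker as $\alpha$ decreases, both rigidity statements hold for every $\alpha\in(0,\frac12)$ with a small absolute constant $c$. The two theorems follow from explicit examples and the next result, in which no bound on the genus is assumed.

\begin{theorem}\label{main}
Let $\Sigma_n$ be closed immersed surfaces with $0<\delta_n=\delta(\Sigma_n)\to0$ and $\eps_n=\eps(\Sigma_n)=O(\delta_n/|\log\delta_n|)$. Then their genera $g_n$ are bounded, and
\[
\eps_n\ge(2g_n-o(1))\frac{\delta_n}{|\log\delta_n|},\qquad
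\eps_n\ge\Big(\frac3{128\pi}-o(1)\Big)\delta_n^2 .
\]
\end{theorem}

We show that $\Sigma_n$ consists of two spheres joined by $g_n+1$ catenoids of asymptotically equal size. The necks pull the spheres together, and $H-\bar H$ has to balance this force; this gives the threshold $\alpha^2$. When there are several necks, they also exert horizontal forces on each other; this gives the threshold $\alpha/|\log\alpha|$.

The closest work on this degeneration is by Scharrer and West \cite{SW}, who constructed surfaces of every genus with $\delta>0$ near two tangent spheres, and by Scharrer, Schlierf and West \cite{SSW}. The latter found two spheres and $g+1$ catenoids as the bubbles of a degenerating sequence of \emph{fixed} genus $g$ with $\delta\to0$. Here the total curvature is not bounded a priori, so we replace the bubble tree by a potential formula for the height and a Pohozaev identity. The balancing of forces between necks is a classical idea, see \cite{Ka,Tr}. The dependence of the bending energy on the neck radius was studied for vesicles in \cite{FMRWZ}. A logarithmic relation between the neck radius and the separation of the sheets also appears in \cite{HG}, for Willmore minimizers.

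The paper is arranged as follows. Section \ref{s2} collects the a priori estimates. In Section \ref{s3} we prove the potential formula and classify the blow-ups. In Section \ref{s4} we balance the necks and prove Theorem \ref{main}. Section \ref{s5} contains the examples and the proofs of Theorems \ref{top} and \ref{met}.

We use the following notation.
\begin{align*}
B_r(p),\ D_r(y)&=\text{open balls in }\RR^3\text{ and open discs in }\RR^2,\\
x=(y,z),\ \nu=(\nu',\nu_3)&=\text{position and outer unit normal in }\RR^2\times\RR,\\
A,\ K&=\text{second fundamental form and Gauss curvature},\\
\Sigma[G]&=\Sigma\cap(G\times(-\tfrac12,\tfrac12)),\text{ the part of }\Sigma\text{ over }G\subset\RR^2,\\
a\lesssim b&\ \text{ means }a\le Cb\text{ with }C\text{ independent of }n.
\end{align*}
Integrals without a named measure are taken on $\Sigma$ with respect to area.

\section{Regularity and height bounds--the a priori estimates}\label{s2}

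In Sections \ref{s2}--\ref{s4}, $\Sigma=\Sigma_n$ is as in Theorem \ref{main}. We drop the index, take $n$ large, pass to subsequences freely, and put $L=|\log\delta|$.

By \cite{LY}, $\Sigma$ is connected and bounds a domain $\Omega$. After a small perturbation $\Sigma$ is real analytic, so it meets planes and spheres in null sets. As $\bar H^2|\Sigma|=32\pi-\delta-\eps$, we may scale so that $|\bar H|=2$. Then $|\Sigma|<8\pi$ and $|\Sigma|\to8\pi$. The diameter is bounded \cite[Lemma 1.1]{Si}, so
$2|\Sigma|=\int Hx\cdot\nu=3\bar H|\Omega|+O(\sqrt\eps)$. Hence $\bar H=2$ and $|\Omega|\to\frac{8\pi}3$. We write $f=H-2$.

Julin and Niinikoski \cite[Theorem 1.2, Remark 3.1]{JN} show that under such area and volume bounds there are points $x_1,\dots,x_N$ at mutual distance at least $2$ with $\bigcup B_{1-\tau}(x_i)\subset\Omega\subset\bigcup B_{1+\tau}(x_i)$ and $\big||\Sigma|-4\pi N\big|\le\tau$, where $\tau$ is bounded by a constant times a positive power of $\eps$. Here $N=2$ and $\Omega$ is connected. So, after a rigid motion,
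\begin{equation}\label{JN}
\bigcup_\pm B_{1-\tau}(\pm e_3)\subset\Omega\subset\bigcup_\pm B_{1+\tau}(\pm e_3),\qquad\tau=\delta^q,
\end{equation}
for a fixed $q>0$. Since the areas converge, $\Sigma\to\Sigma_\infty=\bigcup_\pm\partial B_1(\pm e_3)$ as varifolds.

We recall the critical regularity theory. Part (a) below is \cite[Proposition 2.2]{BZ1}. Part (b) combines that proposition with \cite{SZ}, as in the proof of \cite[Proposition 3.3]{BZ1}.

\begin{theorem}[\cite{BZ1,SZ}]\label{reg}
\textup{(a)} There is $c>0$ such that $\int_{M\cap B_{2c\sigma}(p)}|A|^2\le1$ whenever $M\ni p$ is properly embedded in $B_\sigma(p)$, $|M|\le\frac32\pi\sigma^2$ and $\int_MH^2\le c$.

\textup{(b)} Let smooth boundaries $\partial\Omega_n$ converge to a varifold $V$, with $H_n$ tending to a constant in $L^2_{loc}$. Near a point of its support with density less than $2$, $V$ is smooth with multiplicity one, and $\partial\Omega_n$ is a single disc whose conformal parametrizations converge in $W^{2,2}$ with bounded conformal factors. In particular, the curvature measures converge there, and the limit of $\Omega_n$ lies on exactly one side of $V$.
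\end{theorem}

\begin{lemma}\label{curv}
In the situation of Theorem \ref{reg}\textup{(a)},
$\int_{M\cap B_{c\sigma}(p)}|A|^2\lesssim\int_M(H^2+\sigma^{-2}|\nu'|^2)$.
\end{lemma}
\begin{proof}
Take a cutoff $\phi$ supported in $B_{2c\sigma}(p)$. The Gauss image of its support has area at most $\frac12$. So there is a smooth $0\le b\le C$ on $\Sp^2$ with integral $4\pi$, supported in $\{|\nu_3|<\frac12\}$ and outside this image. Solve $\Delta\psi=1-b$, and subtract from $*d\psi$ an exact form so that the result $\vartheta$ vanishes at both poles. Then $|\vartheta|\lesssim|\nu'|$, and $d\nu^*\vartheta$ is $K$ times the area form where $\phi\neq0$. Thus $|\int\phi^2K|\lesssim\int\phi|\nabla\phi||A||\nu'|$. Now use $|A|^2=H^2-2K$.
\end{proof}

Next we write Simon's monotonicity formula \cite{Si} in the form we need. On $\RR^3$ or $\RR^2$, let $G_s(x)=\log|x|$ for $|x|\ge s$ and $G_s(x)=\log s+\frac{|x|^2-s^2}{2s^2}$ for $|x|<s$. For a centre $p$, put $\hx=x-p$, $B_s=B_s(p)$ and $\Theta(p,s)=|\Sigma\cap B_s|/\pi s^2$. Define
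\[
\omega_{p,t}=\frac1\pi\Big(\frac{1_{B_t}}{t^2}+\frac{(\hx\cdot\nu)^2}{|\hx|^4}1_{B_t^c}\Big)\mathcal H^2\llcorner\Sigma .
\]
For $t=0$ and $p\in\Sigma$, the first part is replaced by the unit mass at $p$. Then
$\Delta_\Sigma G_t(\hx)=2\pi\omega_{p,t}-H\hx\cdot\nu/\max(|\hx|,t)^2$. Integration over $\Sigma$ gives
\begin{equation}\label{mono}
\pi\Theta(p,s)-\frac1{2s^2}\int_{B_s}H\hx\cdot\nu+\int_{B_s^c}\Big(\frac{\hx\cdot\nu}{|\hx|^2}-\frac H4\Big)^2=\frac1{16}\int_{B_s^c}H^2\le2\pi .
\end{equation}
Hence $\Theta$ and the mass of $\omega_{p,t}$ are bounded, and $\|H\|_{L^2(B_s)}\lesssim s+\sqrt\eps$. Let $u$ be Lipschitz with $\Delta_\Sigma u$ a measure. Green's formula gives, for $0\le t\le s$,
\begin{equation}\label{mv}
\frac1{\pi s^2}\int_{B_s}u=\int_{B_s}u\,d\omega_{p,t}+\frac1{2\pi}\int(G_s-G_t)(\hx)\Delta_\Sigma u+O\big((s+\sqrt\eps)\sup_{\Sigma\cap B_s}|u|\big).
\end{equation}
In particular,
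\begin{equation}\label{dens}
\Theta(p,t)+\omega_{p,t}(B_s\setminus B_t)=\Theta(p,s)+O(s+\sqrt\eps)\le2+O(s+\sqrt\eps).
\end{equation}

Given a plane $\Pi$, use coordinates with $\Pi=\{z=0\}$ and put
\[
\Sigma_\pm=\Sigma\cap\{\pm z>0\},\quad\Gamma=\Sigma\cap\Pi,\quad Z=\bar\Omega\cap\Pi,\quad w=\nu_3\operatorname{sgn}z,\quad z_\pm=\max(\pm z,0).
\]
By Kato's inequality there is a measure $\mu\ge0$ on $\Gamma$, the \emph{flux}, such that
\begin{equation}\label{kato}
\Delta_\Sigma z_\pm=-Hw1_{\Sigma_\pm}+2\pi\mu,\qquad\Delta_\Sigma|z|=-Hw+4\pi\mu .
\end{equation}
For a vertical catenoid, the mass of $\mu$ is the waist radius. Let $T(s)=\sup_{\Sigma\cap B_s}|z|$, and note that $|\nabla_\Sigma z|=|\nu'|$. Testing the equations for $z$ and $|z|$ with cutoffs gives
\begin{equation}\label{cacc}
\int_{B_s}|\nu'|^2\lesssim T(2s)^2+s^2(s^2+\eps),\qquad\mu(B_s)\lesssim T(2s)+s^2+\eps .
\end{equation}

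Fix small absolute constants $\gamma,s_0$. As in \cite[Definition 3.1]{BZ1}, for $p\in\Sigma$ let $r_\gamma(p)$ be the first $s\le s_0$ with $\Theta(p,s)\ge2-\gamma$, or $s_0$ if there is none. Above this radius, small flux forces flatness.

\begin{lemma}[\textbf{Height bound}]\label{height}
If $p\in\Sigma$ and $\max(|z(p)|,r_\gamma(p))\le t\le s\le s_0$, then
\[
T(s)\lesssim t+s^2+\eps+\sum_{j\ge1}8^{-j}\int_t^{2^js}\mu(B_\sigma(p))\frac{d\sigma}\sigma .
\]
\end{lemma}
\begin{proof}
Apply \eqref{mv} to $u=|z|$ twice: first at the points of $\Sigma\cap B_s$ with radii $0$ and $s$, then at $p$ with radii $t$ and $2s$. By \eqref{dens}, $\omega_{p,t}(B_{2s}\setminus B_t)\le2\gamma$ if $s_0$ is small. We obtain
\[
T(s)\le C\gamma T(2s)+C\Big(t+s^2+\eps+\int_t^{2s}\mu(B_\sigma)\frac{d\sigma}\sigma\Big).
\]
Choose $C\gamma\le\frac18$ and iterate until the radius exceeds $s_0$. The remainder is $O(s^3)$.
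\end{proof}

\begin{lemma}\label{stamp}
Let $\mathcal O\subset\Sigma$ be open with diameter $O(\sigma)$, where $\sigma\to0$. If $\xi$ is Lipschitz, $|\xi|\le a$ near $\partial\mathcal O$, and $\Delta_\Sigma\xi$ has mass at most $a$ in $\mathcal O$, then $\|\xi\|_{L^2(\mathcal O)}\lesssim\sigma a$.
\end{lemma}
\begin{proof}
This is Stampacchia's truncation argument. For $k\ge a$ we have $\int_{\{k<|\xi|<k+l\}}|\nabla\xi|^2\le la$. In the Sobolev inequality of \cite{MS} the term with $H$ can be absorbed, and we get $|\{|\xi|>k+l\}|\le\frac{Ca}l|\{|\xi|>k\}|$. Take $l=2Ca$ and iterate.
\end{proof}

\section{Two nearly tangent sheets--the potential formula}\label{s3}

We first choose a plane between the two sheets.

\begin{lemma}\label{plane}
There are $\beta=\delta^\kappa$ with $\kappa>0$ fixed, a point $p_0\in\Sigma$ with $r_\gamma(p_0)\le2\inf_\Sigma r_\gamma$, and a plane $\Pi$ with the following properties. Put
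\begin{equation}\label{defm}
m=\max\{\delta,\ r_\gamma(p_0),\ |z(p_0)|,\ \mu(\Sigma),\ |Z|\},\qquad d=\sqrt m,\qquad r_0=d/L,
\end{equation}
and take $y(p_0)=0$. Then
\begin{enumerate}
\item $mL^2\le\beta^6$, $\bar\Omega\cap\{|z|\le\beta^6\}\subset B_{C\beta^3}$, and $\big||z|-\frac12|y|^2\big|\lesssim\beta^4$ on $\Sigma[D_{4\beta}]$;
\item in $L^2(\Sigma\cap B_{r_0}(p_0))$, $z$ is orthogonal to $1$ and to $y_i-c_iz$, $i=1,2$, for some bounded $c_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=\tau^{1/3}$. By \eqref{JN}, the nearest point projection maps $\Sigma$ onto $\Sigma_\infty$ up to area $O(\tau)$, with Jacobian at most $1+C\tau$. Since $|\Sigma|<|\Sigma_\infty|$, it follows that $|\Sigma\cap B_s(p)|=|\Sigma_\infty\cap B_s(p)|+o(s^2)$ for all $p$. So $r_\gamma\le s$ near the origin, while $r_\gamma(p)>s$ for $|p|\ge C\sqrt s$ by \eqref{dens}. We can thus choose $p_0$ with $r_\gamma(p_0)\le s$ and $|p_0|\lesssim\sqrt s$, and we move it to the origin. For small $\kappa$ and $\theta=\beta^4$, \eqref{JN} still holds with $\theta^2$ in place of $\tau$, and $\delta,r_\gamma(p_0)\le\theta^2$.

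Let $\Pi_r$ be the graph of the least squares approximation of $x_3$ by an affine function of $(x_1,x_2)$ on $\Sigma\cap B_r$. The corresponding number $m(r)$ in \eqref{defm} is continuous in $r$, because $4\pi\mu(\Sigma)=\int Hw$. At $r=\theta$ the rescaled surface converges to a horizontal disc and $|x_3|\lesssim\theta^2$, so $\Pi_\theta$ has height $O(\theta^2)$ and slope $O(\theta)$. Then $Z\subset B_{C\theta}$, and $m(\theta)\lesssim\theta^2$ by \eqref{cacc}. As $m(r)\ge\delta$, there is $r_0<\theta$ with $m(r_0)=r_0^2L^2$. Take $\Pi=\Pi_{r_0}$; then (2) holds by construction. Since $|Z|,|z(p_0)|\le m\le\theta^2L^2$, \eqref{JN} forces the slope of $\Pi$ to be $O(\theta L)$, and (1) follows.
\end{proof}

From now on $\Pi$ is fixed. Note that $\eps\lesssim m/L$, that $L\lesssim|\log m|\le L$, and that $\beta L^j\to0$ for every $j$. Over $D_{s_0}$ the planes $z=\pm\frac12$ lie in $\Omega$. Counting crossings of vertical lines, we find, for $\varphi$ supported in $D_{s_0}$,
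\begin{equation}\label{deg}
-\int_{\Sigma_\pm[D_{s_0}]}w\,\varphi(y)=\int_{\RR^2\setminus Z}\varphi\,dy .
\end{equation}
Compactly supported functions of $y$ are always regarded as zero on $\Sigma\setminus\Sigma[D_{s_0}]$. Lemma \ref{height} at $p_0$ and \eqref{cacc} give
\begin{equation}\label{basic}
\sup_{\Sigma[D_\sigma]}|z|+\|\nu'\|_{L^2(\Sigma[D_\sigma])}\lesssim mL+\sigma^2\qquad(\sigma\le4\beta).
\end{equation}
For $d\sqrt L\le R\le3\beta$, the set $\Sigma[D_R]$ lies in a ball of radius $(R^2+CR^4)^{1/2}$, on which $\int|H||x\cdot\nu|\lesssim R^4$. So \eqref{mono} and \eqref{deg} give
\begin{equation}\label{area}
|\Sigma[D_R]|\le2\pi R^2+CR^4,\qquad\int_{\Sigma[D_R]}(1+w)\le2|Z|+CR^4 .
\end{equation}
Put $\tmu=\mu-\pi^{-1}1_Z\,dy$. This is a signed measure on $\Pi$ of total variation at most $2m$.

\begin{proposition}[\textbf{Potential formula}]\label{pot}
After a horizontal translation, $p_0$ lies over a point $y_0$ with $|y_0|\lesssim d\sqrt L$, and there is a constant $h=O(mL)$ such that the following holds. For $p=(y_p,z_p)$ put
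\begin{gather*}
U_t(p)=h+\tfrac12|y_p|^2+\int(G_t(x-p)-\log d)\,d\tmu(x),\\
E(y)=d(d+|y|+|y_0|)L^{-2/5}+|y|^2/L .
\end{gather*}
If $p\in\Sigma[D_{\beta^2/2}]$, $R=\max(dL,|y_p-y_0|)$ and $0\le t\le s=R^{3/2}$, then
\begin{equation}\label{star}
\int_{B_s(p)}z_\pm\,d\omega_{p,t}=U_t(p)+O(E(y_p)).
\end{equation}
Moreover, $U_s\ge-CE(0)$ on $D_d\times\{0\}$ for $s=(dL)^{3/2}$.
\end{proposition}
\begin{proof}
Step 1. Keep $y(p_0)=0$ for the moment. For $|b|\le\beta^2$ let $R=\max(dL,|b|)$, $s=R^{3/2}$ and $\bar z_\pm(b)=\frac1{\pi s^2}\int_{\Sigma[D_s(b)]}z_\pm$. We claim that there are affine functions $a_\pm$ with
\begin{equation}\label{avg}
\bar z_\pm(b)=\tfrac12|b|^2+a_\pm(b)+\int G_s(y-b)\,d\tmu(y)+O(e(b)),
\end{equation}
where $e(b)=d(|b|+r_0)L^{-2/5}+|b|^2/L$.

Let $\hat G$ be a smoothing of $\log|y|$ inside $D_{r_0}$, and let $\chi$ be a cutoff between $D_\beta$ and $D_{2\beta}$. Put
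\[
\varphi(y)=\chi(y)\big(G_s(y-b)-\hat G(y)+b\cdot\nabla\hat G(y)\big).
\]
For $|y|\ge4R$ we have $|D^j\varphi|\lesssim R^2|y|^{-2-j}$. By \eqref{kato} and \eqref{deg}, with $\Delta$ the planar Laplacian,
\[
\int z_\pm\Delta\varphi-\int\tfrac12|y|^2\Delta\varphi\,dy=2\pi\int\varphi\,d\tmu-\int_{\Sigma_\pm}fw\varphi+\int z_\pm\big(D^2\varphi(\nu',\nu')+H\nabla\varphi\cdot\nu'\big).
\]
The function $\Delta\varphi$ is the sum of $2s^{-2}1_{D_s(b)}$, a term affine in $b$, and a term $O(R^2\beta^{-4})$ on $D_{2\beta}\setminus D_\beta$. By Lemma \ref{plane}(1), \eqref{deg} and \eqref{area}, the last one contributes $O(R^2\beta^2)$. So the left side is $2\pi(\bar z_\pm(b)-\frac12|b|^2)$, up to an affine function and $O(R^2\beta^2)$.

We estimate the last integral by \eqref{basic} on dyadic annuli. The region $|y|\ge4R$ gives $O(R^2\beta^2)$. In $D_{4R}$, the term $G_s$ gives $O(R^6s^{-2})=O(R^3)$, and the terms with $\hat G$ give $O(R^4L^C)$. All these errors are $O(e(b))$. Finally, $\|\varphi\|_{L^2(\Sigma)}\lesssim(|b|+r_0)\sqrt{\log(R/r_0)}$ and $\sqrt\eps\lesssim dL^{-1/2}$. The logarithm is $2\log L$ if $|b|\le dL$, and it is $O(L)$ in general. So the term with $f$ is also $O(e(b))$, and \eqref{avg} follows.

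Step 2. Let $\ell$ be one of the functions $1$, $y_1/r_0$, $y_2/r_0$. By Lemma \ref{plane}(2) and \eqref{basic}, $\int_{B_{r_0}(p_0)}z\ell=O(m^2L^2r_0)$. By Fubini's theorem this integral differs from $\int_{D_{r_0}}(\bar z_+-\bar z_-)\ell\,db$ by the contribution of a boundary layer of width $s$, which is $O(mL\,r_0s)$. Both errors are $O(r_0^2e(0))$. Hence $|a_+-a_-|\lesssim e(0)$ on $D_{r_0}$, and so $|a_+-a_-|\lesssim e$ everywhere.

By \eqref{avg} and \eqref{basic}, $|a_+|\lesssim mL$ on $D_{d\sqrt L}$. Thus the vertex of $\frac12|b|^2+a_+(b)$ is at distance $O(d\sqrt L)$. We move it to the origin. Then \eqref{avg} becomes $\bar z_\pm(b)=U_s(b,0)+O(E(b))$ for some $h=O(mL)$. This contains the last assertion.

Step 3. The heights near $p$ are $O(R^2)$. So $\Sigma[D_s(y_p)]\setminus B_s(p)$ has area $O(sR^2)$, and $\bar z_\pm(y_p)=\frac1{\pi s^2}\int_{B_s(p)}z_\pm+O(R^{5/2})$. Also $U_s(y_p,0)=U_s(p)+O(mR)$. Now apply \eqref{mv} to $z_\pm$. The terms with $H$ and with $1_Z$ are $O(s^2+s\sqrt\eps)=O(R^{5/2})$. Since $R^{5/2}\lesssim E(y_p)$, we obtain \eqref{star}.
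\end{proof}

Write $U(y)=U_m(y,0)$ and $t(p)=\max\{m,E(y_p),|z_p|,r_\gamma(p)\}$.

\begin{lemma}[\textbf{Blow-ups}]\label{blow}
For $p\in\Sigma[D_{\beta^2/2}]$ we have $U(y_p)\le Ct(p)$, and $|U(y_p)|\lesssim m$ if $t(p)\lesssim m$. Moreover,
\begin{equation}\label{thin}
t(p)\lesssim m+E(y_p)+|z_p|,\qquad\text{and}\qquad t(p)\lesssim m+E(y_p)\ \text{ if }y_p\in Z .
\end{equation}
If $E(y_p)=o(t(p))$, then $(\Sigma-(y_p,0))/t(p)$ subconverges to one of the following:
\begin{enumerate}
\item[(i)] the plane $z=0$ with multiplicity two;
\item[(ii)] two planes $z=\pm c\ne0$, with $\Omega$ converging to $\{|z|>|c|\}$;
\item[(iii)] a vertical catenoid with waist in $z=0$, with $\Omega$ converging to the side which contains the axis.
\end{enumerate}
In case \textup{(i)}, $|z_p|+r_\gamma(p)=o(m)$.
\end{lemma}
\begin{proof}
Step 1. Let $t=t(p)$, and let $R,s$ be as in Proposition \ref{pot}. For a large fixed $N$ and $NR^2\le\sigma\le NR$, the surface in $B_{2\sigma}(p)$ lies in a slab of width $C\sigma/N$. By the compactness and constancy theorems \cite{Al}, $\Theta(p,\sigma)$ is close to an integer. At $\sigma=NR$ this integer is $2$, because $r_\gamma(p_0)\le m$. By continuity $r_\gamma(p)\le NR^2$. So $s^2\lesssim t\lesssim R^2$.

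Lemma \ref{height} gives
\begin{equation}\label{log}
T(\sigma)\lesssim t\log(2\sigma/t)+\sigma^2\qquad(t\le\sigma\le s_0).
\end{equation}
By \eqref{cacc}, $\omega_{p,t}(B_{2\sigma}\setminus B_\sigma)\lesssim(t/\sigma)^2\log^2(2\sigma/t)+\sigma^2+\eps$. Summing over dyadic radii,
\begin{equation}\label{tail}
\int_{B_s\setminus B_{Nt}}|z|\,d\omega_{p,t}\lesssim t/N+o(t)\qquad(N\ge1).
\end{equation}
Hence $U_t(p)=O(t)$ by \eqref{star}. Now $G_t(x-p)\ge G_m(y-y_p)$, and the difference is bounded on $\Pi$ if $t\lesssim m$. Its integral over $Z$ is $O(t^2L)=o(t)$. This proves the bounds for $U$.

Step 2. Assume $E(y_p)=o(t)$. The rescaled surfaces subconverge to a stationary integral varifold $V$, and the rescaled measures $\mu/t$ converge to a finite measure $\mu_V$ with $\Delta_V|z|=4\pi\mu_V$. By \eqref{log} and \eqref{dens}, the blow-down of $V$ is the horizontal plane with multiplicity two.

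Suppose that $\mu_V=0$, as is the case when $t/m\to\infty$. Test \eqref{kato} with $\phi^2/(t+|z|)$ and pass to the limit:
\[
\int\phi^2\frac{|\nu'|^2}{(1+|z|)^2}\,dV\le4\int|\nabla\phi|^2\,dV .
\]
Logarithmic cutoffs show that $\nu'=0$, so $V$ is the sum of two horizontal planes. By \eqref{mv}, each has mass one for the limit measure $\omega$. By \eqref{star} and \eqref{tail}, $\int z\,d\omega=0$, so their heights are opposite. By \eqref{log}, the cones $|z|>C(t+|y-y_p|)$ miss $\Sigma$ in $B_{s_0}(p)$, hence lie in $\Omega$ there. With Theorem \ref{reg}(b), we are in case (i) or (ii).

In case (i), $|z_p|+r_\gamma(p)=o(t)$, which forces $t=m$. So a sequence with $t/(m+E(y_p))\to\infty$ is in case (ii), where $|z_p|\gtrsim t$ and $y_p\notin Z$. This proves \eqref{thin}.

Step 3. Suppose that $\mu_V\ne0$. Then $t\lesssim m$, and we use $m$ as the unit of length. Locally uniformly in $b$,
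\[
\frac{U(y_p+mb)-U(y_p)}m\to\int\big(G_1(y-b)-G_1(y)\big)\,d\mu_V(y).
\]
The right side is $(\mu_V(\RR^2)+o(1))\log|b|$ as $|b|\to\infty$. By Step 1 and \eqref{thin}, for large $|b|$ the points of $\Sigma$ over $y_p+mb$ have $|z|\ge m$ and do not lie over $Z$. By \eqref{deg} they occur on both sides of $\Pi$. Thus, outside a compact set, $V$ splits into two stationary varifolds, each with a multiplicity one plane as blow-down. By Allard's theorem \cite{Al} they are minimal graphs with gradient tending to zero.

Since $V$ is not a cone, its density is everywhere less than $2$, so $V$ is smooth by Theorem \ref{reg}(b). It is not a pair of planes, as $\mu_V\neq0$. By Schoen's theorem \cite{Sc}, a complete connected minimal surface with two such ends is a catenoid. If its waist is at height $c$, then \eqref{mv} gives $\int z\,d\omega=2c$. So $c=0$, and the side of $\Omega$ is found as in Step 2.
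\end{proof}

We now locate $Z$. Let
\[
P(y)=\int\log_+\frac d{\max(|y-y'|,m)}\,d\mu(y')\le L\,\mu(D_d(y)).
\]
Subtract from $U(y)$ the average of $U_s$ over $D_d$, and use the last assertion of Proposition \ref{pot}. This gives
$U(y)\ge\frac12|y|^2-P(y)-Cm\log(2+|y|/d)-CE(0)$. Hence, by Lemma \ref{blow},
\begin{equation}\label{conf}
|y_p|^2\lesssim t(p)+P(y_p)\qquad\text{on }\Sigma[D_{\beta^2/2}].
\end{equation}
Call a radius $\rho$ \emph{admissible} if $d\le\rho\lesssim d\sqrt L$ and $Z\cup\{y_0\}\subset D_{\rho/2}$. Since $\partial Z\subset\Gamma$ and $P\le mL$, \eqref{thin} and \eqref{conf} show that $Cd\sqrt L$ is admissible. For admissible $\rho$ we put
\[
E_\rho=d\rho L^{-2/5},\qquad\bm=m+E_\rho,\qquad R=dL .
\]
Then $\rho\sqrt\eps\lesssim E_\rho$, and $E\lesssim E_\rho$ on $D_{8\rho}$. Let $W=\Sigma[Z]$. Let $Y\subset Z$ be the open set of points of $D_{s_0}$ over which there is no point of $\Sigma$.

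\begin{lemma}\label{near}
For admissible $\rho$, we have $|z|\lesssim\bm$ on $W$, and
\[
\int_W(m+|y|^2)^2\lesssim\bm^3,\qquad|Y|\lesssim\bm^2,\qquad\int_{\{|z|<\sigma\}}|\nu'|^2\lesssim\sigma\bm\ \text{ for }\sigma\lesssim\bm .
\]
The projection of the area measure of $\Sigma[D_R]$ differs from $2\,dy$ by $O(R^4)$ in total variation. In particular, $|W|\le2|Z|+CR^4$ and $\int_{\Sigma[D_R\setminus Z]}(1+w)\lesssim R^4$.
\end{lemma}
\begin{proof}
By \eqref{thin}, $W\subset\Sigma'=\Sigma\cap\{|z|\le C\bm\}$. On $\Sigma'$ we have $t(p)\lesssim\bm+L^{-2/5}|y_p|^2$, so $|y|^2\lesssim\bm+P(y)$ by \eqref{conf}. Jensen's inequality and the area bounds give $\int P^2\lesssim m^3$. Treating $\{P\le\bm\}$ and $\{P>\bm\}$ separately, we get $|\Sigma'|\lesssim\bm$ and $\int_{\Sigma'}|y|^4\lesssim\bm^3$. Testing \eqref{kato} with $(\sigma-|z|)_+$ gives
\[
\int_{\{|z|<\sigma\}}|\nu'|^2\le\sigma\Big(4\pi m+\int_{\Sigma'}|H|\Big)\lesssim\sigma\bm .
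\]

For $y\in Y$ let $\sigma_y=\operatorname{dist}(y,\partial Y)$, and let $p^y\in W$ lie over a nearest point of $\partial Y$. Then $\int_{B_{\sigma_y}(p^y)}|\nu'|^2\gtrsim\sigma_y^2$. Otherwise a blow-up would contain the horizontal disc through its centre, and this disc enters the empty cylinder over $D_{\sigma_y}(y)$. By \eqref{log} and \eqref{cacc} it follows that $\sigma_y\lesssim\bm$. Vitali's lemma for the discs $D_{2\sigma_y}(y)$ gives, for every measurable $Y'\subset Y$,
\begin{equation}\label{vit}
|Y'|\lesssim\int_{\bigcup_{y\in Y'}B_{\sigma_y}(p^y)}|\nu'|^2 .
\end{equation}
So $|Y|\lesssim\bm^2\le R^4$. Outside $Y$ the projected area is at least $2\,dy$, and the remaining claims follow from \eqref{area} and \eqref{deg}.
\end{proof}

\begin{lemma}\label{far}
Let $\rho$ be admissible and $\eta>0$ fixed. On the part of $\Sigma$ over $\{|y|\le4\rho,\ \operatorname{dist}(y,Z)\ge\eta\rho\}$,
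\[
\big\||z|-U\big\|_{L^\infty}+\|\nu'-\nabla U\|_{L^2}\lesssim E_\rho,\qquad\int(1+w)^2\lesssim m^3L^C .
\]
\end{lemma}
\begin{proof}
We work on a slightly larger set of the same kind. By Lemma \ref{near}, the area of $\Sigma_\pm$ over a disc of radius $\sigma$ in this set is at most $\pi\sigma^2+CR^4$. For $p\in\Sigma_\pm$, \eqref{mv} with $u=1_{\Sigma_\pm}$ and $s=R^{3/2}$ therefore gives $\omega_{p,0}(\Sigma_\pm\cap B_s\setminus\{p\})\lesssim R$. So \eqref{star} with $t=0$ reads $|z_p|=U(y_p)+O(E_\rho)$.

Lemma \ref{curv} gives $\int|A|^2\lesssim mL^4$. Apply the Sobolev inequality to $1+w$ times a cutoff. As $|\nabla w|\le|A||\nu'|$, we get $\|1+w\|_{L^2}\lesssim m^{3/2}L^C$.

On this set $\Delta U=2$, $|\nabla U|\lesssim\rho$ and $|D^2U|\lesssim1$. Hence
\[
\Delta_\Sigma(|z|-U)=-fw-2(1+w)+D^2U(\nu',\nu')+H\nabla U\cdot\nu'
\]
has $L^1$ norm $O(E_\rho)$. Caccioppoli's inequality gives $\|\nabla_\Sigma(|z|-U)\|_{L^2}\lesssim E_\rho$. We conclude by the pointwise inequality
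\begin{equation}\label{cross}
|\nu'+w\nabla\varphi|\le|\nabla_\Sigma(|z|-\varphi(y))| ,
\end{equation}
whose left side is the length of the horizontal part of $\nu\times(-\nabla\varphi,\operatorname{sgn}z)$.
\end{proof}

\section{Balancing of the necks}\label{s4}

On $D_{s_0}$, let $\lambda$ be the projection of $(1-\frac12|\nu'|^2)\mathcal H^2\llcorner\Sigma[D_{s_0}]$ minus $2\,dy$. We have
\[
1-\tfrac12|\nu'|^2=|\nu_3|+\tfrac12(1-|\nu_3|)^2=-w+\tfrac12(1+w)^2 .
\]
Therefore, for Borel sets $G\subset D_{s_0}$,
\begin{equation}\label{lam}
\lambda(G)\ge\frac12\int_{\Sigma[G]}(1-|\nu_3|)^2-2|Y\cap G|,\qquad\lambda(G\setminus Z)=\frac12\int_{\Sigma[G\setminus Z]}(1+w)^2 .
\end{equation}
For a horizontal field $X(y)$ put $S_X(b)=\frac12|b|^2\dv X-b\cdot DXb$. The first variation formula reads
\begin{equation}\label{fv}
\int\dv X\,d\lambda+\int S_X(\nu')=\int HX\cdot\nu' .
\end{equation}

Let $\rho$ be admissible. We call $\mathcal D=D_\sigma(y_*)$ an \emph{isolating disc} if $\rho\lesssim\sigma\le\rho$, $|y_*|\le\rho$, $\sigma|y_*|\lesssim m$, and $Z$ misses $D_{4\sigma}(y_*)\setminus D_{\sigma/2}(y_*)$. For example, $D_\rho$ is isolating. Let $\phi$ be a radial cutoff between $D_\sigma(y_*)$ and $D_{2\sigma}(y_*)$.

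\begin{lemma}[\textbf{Pohozaev identity}]\label{poh}
For an isolating disc, put $X=\phi\cdot(y-y_*)$, $v=U-\frac12|y-y_*|^2$, and
\[
I=\int_{\mathcal D}|y-y_*|^2d\mu,\qquad J=\int_W(m+|y|^2),\qquad\bar h=|h|+\rho^2+m\log L .
\]
Then $J\lesssim|W|^{1/2}\bm^{3/2}\lesssim\bm^2$, and
\[
\Big|2\lambda(\mathcal D)+2\int S_X(\nabla v)\,dy+4\pi I\Big|\lesssim\bm(E_\rho+\sqrt J)+\sqrt{\eps\bar h(I+J)} .
\]
If $\mathcal D=D_\rho$, then $\int S_X(\nabla v)\,dy=\pi M^2$, where $M=\tmu(\RR^2)$.
\end{lemma}
\begin{proof}
The bound for $J$ follows from Lemma \ref{near}. In this proof we measure $y$ from $y_*$. Testing \eqref{kato} with $\phi|y|^2$ gives $\int w(\dv X)\,y\cdot\nu'=4\pi I-\int Hw\phi|y|^2$. Combining this with \eqref{fv}, we obtain the exact identity
\begin{multline*}
\int\dv X\,d\lambda+\int S_X(\nu'-y)+4\pi I=\int fX\cdot(\nu'+wy)\\
+\int(1+w)\big((\dv X)\,y\cdot\nu'+2\phi|y|^2\big)-\frac12\int\dv(|y|^2X).
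\end{multline*}
The form $S_X$ is supported in the annulus $\sigma\le|y|\le2\sigma$, where $|\nabla v|\lesssim m/\sigma$. By Lemma \ref{far} and \eqref{lam}, the left side differs from the expression in the statement by $O(\bm E_\rho)$. By Lemma \ref{near}, the last integral is $O(R^6)$. The one before it is $O(R^5)$ outside $W$ and $O(\bm\sqrt J)$ on $W$.

It remains to treat the term with $f$. Let $\xi=|z|-\frac12|y|^2-c$, where $c=h+O(m\log L)$ is a value of $v$ on the annulus. Then $|\xi|\lesssim\bm$ over the annulus, $|\xi|\lesssim\bar h$ on $W$, and $|\xi|\lesssim mL$ over $D_{2\sigma}$. The measure
\[
\Delta_\Sigma\xi=4\pi\mu-fw-2(1+w)+|\nu'|^2+Hy\cdot\nu'
\]
has mass $O(\bm)$ there. By Lemma \ref{stamp},
\begin{equation}\label{xi}
\|\xi\|_{L^2(\Sigma[D_{2\sigma}])}\lesssim\rho\bm .
\end{equation}
Testing with $|X|^2\xi$ now gives $\int|X|^2|\nabla_\Sigma\xi|^2\lesssim\rho^2\bm^2+\bar h(I+J)$. With \eqref{cross} and the Cauchy--Schwarz inequality, this proves the estimate.

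Finally, $S_X(b)=-\frac12|y|\phi'(b_{rad}^2-b_{tan}^2)$. If $\mathcal D=D_\rho$, then $v$ is harmonic outside $D_{3\rho/4}$ and equals $M\log|y|+O(1)$ at infinity. By its Laurent expansion, the mean of $v_{rad}^2-v_{tan}^2$ on a circle is $M^2/|y|^2$. This gives the last claim.
\end{proof}

Apply the lemma to $D_\rho$ with $\rho=Cd\sqrt L$. Then $\bm\lesssim mL^{1/10}$, $\eps\bar h\lesssim m^2$ and $\lambda(D_\rho)\ge-2|Y|$, so $I\lesssim\bm^2$. For $y\in\Gamma\cup\{y_0\}$ with $|y|\ge2d$, \eqref{conf} gives $|y|^2\lesssim\bm+LI/|y|^2$. Hence
\begin{equation}\label{conf2}
Z\cup\{y_0\}\subset D_{CdL^{3/10}} .
\end{equation}
So $\rho_1=dL^{1/3}$ is admissible, and $E_{\rho_1}=o(m)$. From now on we only use radii $\rho\le\rho_1$. Then $\bm\lesssim m$, and the classification in Lemma \ref{blow} applies at scale $m$ to all points of $W\cup\{p_0\}$.

\begin{lemma}\label{Zsmall}
We have $|Z|=o(m)$. Consequently $J=o(m^2)$.
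\end{lemma}
\begin{proof}
Suppose that $|Z|\gtrsim m$. By the weak type estimate for the maximal function, there is $G\subset Z\setminus Y$ with $|G|\gtrsim m$ such that $\mu(D_\sigma(y))\lesssim\sigma^2$ for all $y\in G$ and $\sigma>0$. At points over $G$ the blow-up is of type (i). So we can choose $\sigma$ with $\sigma^2=o(m)$ and $\sigma^2\ge m/L+|z_p|+r_\gamma(p)$ for all $p\in\Sigma[G]$.

For such $p$, Lemma \ref{height} and \eqref{cacc} give $|z|\lesssim\sigma^2$ and $\int|\nu'|^2\lesssim\sigma^4$ in $B_{2\sigma}(p)$. By \eqref{vit}, $|Y\cap D_\sigma(y_p)|\lesssim\sigma^4$, so $\Theta(p,\sigma)\ge2-C\sigma^2$. Also $\int_{B_\sigma}|H\hx\cdot\nu|\lesssim\sigma^4$. Thus \eqref{mono} gives
\[
\int_{B_\sigma(p)^c}\Big(\frac{\hx\cdot\nu}{|\hx|^2}-\frac12\Big)^2\lesssim\sigma^2+\eps\lesssim\sigma^2 .
\]
On the other hand, $|G|/\sigma^2\to\infty$. So for any fixed $N$ there are $N$ points $p'\in\Sigma[G]$ at distance at least $N\sigma$ from $p$ and from each other. On $B_\sigma(p')$ the $L^2$ norm of $\hx\cdot\nu/|\hx|^2$ is $O(\sigma/N)$. Hence the integral above is at least $cN\sigma^2$, which is a contradiction for large $N$.
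\end{proof}

\begin{lemma}[\textbf{Energy and flux}]\label{energy}
We have $\delta\le16\pi M+o(m)$.
\end{lemma}
\begin{proof}
Let $\phi$ be the cutoff for $D_{\rho_1}$. By \eqref{conf2} and Lemma \ref{far}, there is $c$ such that on $\Sigma_+$ over the annulus
\[
z-c=\tfrac12|y|^2+O(m),\qquad\big\|\nu'-y-My/|y|^2\big\|_{L^2}=o(m).
\]
Put $\hx=(y,z-c)$. Test the first variation of $\Sigma_+$ with $(1-\phi)\hx/|\hx|^2$ and complete the square as in \eqref{mono}. With $a=\nu'\cdot y/|y|$ and $b=(z-c)/|y|$, we get
\[
\frac18\int_{\Sigma_+}(1-\phi)H^2\ge-\int_{\Sigma_+}\frac{\nabla_\Sigma\phi\cdot\hx}{|\hx|^2}=-\int_{\Sigma_+}\frac{\phi'}{|y|}\,\frac{1-a^2-abw}{1+b^2}.
\]
We have $1=-w+\frac12|\nu'|^2+\frac12(1+w)^2$. By Lemma \ref{far}, at a cost of $o(m)$ the last fraction may be replaced by
\[
-w+\tfrac12|\nu'|^2-a^2+ab-b^2,\qquad\text{and then by}\qquad-w-\tfrac14a^2-(b-\tfrac12a)^2 .
\]
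Insert the expansions of $a$ and $b$, and use \eqref{deg} and $m^2/\rho_1^2=o(m)$. The right side becomes
\[
-\int\frac{\phi'}{|y|}\Big(1-\frac{|y|^2}4-\frac M2\Big)dy+o(m)=2\pi-\pi M-\frac12\int\phi\,dy+o(m).
\]
The same holds for $\Sigma_-$. Finally, $\int\phi H^2\ge4\int\phi(1+f)\ge8\int\phi\,dy-o(m)$. Adding the three bounds gives $\int H^2\ge32\pi-16\pi M-o(m)$.
\end{proof}

The next lemma says that only catenoids can make $\lambda$ negative.

\begin{lemma}\label{press}
For an isolating disc $\mathcal D$, let $r_*=\lim\sup_{y\in\mathcal D}\mu(D_{2m}(y))/m$, the limit being taken along a subsequence. Then
\[
\lambda(\mathcal D)\ge-\pi r_*m\,\mu(\mathcal D)-o(m^2).
\]
If $r_*>0$, some blow-up at scale $m$ over $\mathcal D$ is a catenoid with waist radius $r_*$.
\end{lemma}
\begin{proof}
A catenoid arising at scale $m$ has waist radius at most $1$, hence at most $r_*$. If $r_*>0$, a blow-up near maximizing points has flux at least $r_*$. This gives the second claim.

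By Lemma \ref{blow}, every point of $W$ converges after blow-up to a point of the double plane or of a waist. So $z=o(m)$ on $W$. Fix $\eta>0$. By \eqref{vit} and Lemma \ref{near}, the set $\{y\in Y:\sigma_y\le\eta m\}$ has area $O(\eta m^2)$. If $\sigma_y>\eta m$, the blow-up at $p^y$ omits a cylinder. So it is a catenoid of waist radius at least $\eta$, and $y$ lies in its waist disc.

Extract a maximal family of such catenoids over $\mathcal D$ whose mutual distances, divided by $m$, tend to infinity. Their radii satisfy $\sum r_j\le\lim\mu(\mathcal D)/m$, so the family is finite. A catenoid of waist radius $r_j$ has $\frac12\int(1-|\nu_3|)^2=\pi r_j^2$, and its waist disc has area $\pi r_j^2$. By \eqref{lam}, $\lambda(\mathcal D)/m^2\ge-\pi\sum r_j^2-C\eta-o(1)$. Let $\eta\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Step 1. The sheets are far apart: $h\gtrsim mL$.

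The set $\Gamma$ is not empty, since $\Sigma$ is connected. On $D_{\rho_1}$ we have $U=h-P+o(mL)$. So, by Lemma \ref{blow},
\begin{equation}\label{hP}
|U|\lesssim m\quad\text{and}\quad P=h+o(mL)\qquad\text{on }\Gamma\cup\{y_0\}.
\end{equation}
In particular $h\ge-o(mL)$. Lemma \ref{poh} for $D_{\rho_1}$ gives $I=\int|y|^2d\mu\lesssim m^2$.

Suppose that $h=o(mL)$. Then $r_*=0$ by \eqref{hP}, and $\eps\bar h=o(m^2)$. Lemmas \ref{poh}, \ref{Zsmall} and \ref{press} give $M=o(m)$. So $|Z|$, $\mu(\Sigma)$ and, by Lemma \ref{energy}, $\delta$ are all $o(m)$. The blow-up at a point of $\Gamma$ is then of type (i), so $r_\gamma(p_0)\le2\inf r_\gamma=o(m)$. Thus the blow-up at $p_0$ has a point of density at least $2-\gamma$. It is therefore of type (i), and $z(p_0)=o(m)$. This contradicts \eqref{defm}.

Step 2. There are finitely many necks, and they have equal radii.

For every fixed $\eta\in(0,1)$ we have $P(y)\le m|\log\eta|+L\mu(D_{\eta d}(y))$. By \eqref{hP}, $\mu(D_{\eta d}(y))\ge cm$ for $y\in\Gamma\cup\{y_0\}$ and large $n$, with $c$ independent of $\eta$. Since $I\lesssim m^2$, these points are at distance $O(d)$ from the origin. So a fixed multiple of $d$ is admissible. After rescaling by $d$, the sets $\Gamma$ and $Z$ converge to a finite set $\{a_1,\dots,a_k\}$, and $\mu/m$ converges to a sum of point masses $r_i>0$ at the $a_i$. Away from these points, $(U(d\,\cdot)-h)/m$ converges smoothly to
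\[
u(y)=\tfrac12|y|^2+\sum_jr_j\log|y-a_j| .
\]

For a small fixed $\eta$, the discs $\mathcal D_i=D_{\eta d}(da_i)$ are isolating, and their cutoffs $\phi_i$ have disjoint supports. For $\mathcal D_i$ we have $I=o(m^2)$. The limit of $(v-h)/m$ is $r_i\log|y-a_i|$ plus a function harmonic in the doubled disc, so $\int S_X(\nabla v)\,dy=\pi r_i^2m^2+o(m^2)$ by the Laurent expansion. Lemma \ref{poh} gives $\lambda(\mathcal D_i)=-\pi r_i^2m^2+o(m^2)$. By Lemma \ref{press}, $r_*=r_i$. So a single catenoid, located at a point $y_i\in\Gamma$, carries all the flux of $\mathcal D_i$ up to $o(m)$.

Now $P(y_i)=r_im\log(d/m)+o(mL)$. By \eqref{hP}, all the $r_i$ have the same value $r$, and
\begin{equation}\label{hval}
h\le(\tfrac12r+o(1))mL,\qquad M=(kr+o(1))m .
\end{equation}
If $m\ll|y-y_i|\ll d$, then $U(y)-U(y_i)\ge(r-o(1))m\log(|y-y_i|/m)$, so $y\notin\Gamma$ by \eqref{hP}. Hence $Z$ lies within $O(m)$ of the points $y_i$.

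Step 3. The genus is $k-1$.

Let $N$ be large and $s_1$ small. Let $p\in\Sigma\cap B_{s_1}$ be at distance $\sigma\ge Nm$ from the set $\{(y_i,0)\}$. By \eqref{log}, $|z|\lesssim m\log(\sigma/m)+\sigma^2$ in $B_\sigma(p)$. By \eqref{deg}, each of $\Sigma_\pm$ has area ratio at least $\frac34$ in $B_{\sigma/4}(p)$, hence at most $\frac32$ by \eqref{dens}. Apply Lemma \ref{curv} and \eqref{cacc}, and sum over dyadic $\sigma$. The integral of $|A|^2$ over this region is then $O(1/N+s_1^2+\eps L)$.

On the rest of $\Sigma$, Theorem \ref{reg}(b) applies to the two spheres and the $k$ catenoids. Letting $N\to\infty$ and $s_1\to0$, we get $\int K\to8\pi-4\pi k$. By the Gauss--Bonnet formula, the genus is $g=k-1$.

Step 4. The horizontal forces.

Fix $i$ and a horizontal unit vector $e$, and take $X=\phi_ie$ in \eqref{fv}. The field $(X,-z\dv X)$ is divergence free, so $\int X\cdot\nu'=\int|z|w\dv X$. Thus all the terms except the one with $f$ are supported over an annulus. By Lemma \ref{far}, \eqref{deg} and \eqref{lam},
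\begin{equation}\label{force}
d^{-3}\int f\phi_i\,\nu'\cdot e\to2\int\big(S_X(\nabla u)+2u\dv X\big)dy=4\pi r\,F_i\cdot e,
\end{equation}
where $X$ is rescaled in the limit and
\[
F_i=a_i+r\sum_{j\ne i}\frac{a_i-a_j}{|a_i-a_j|^2}.
\]
To evaluate the limit, use $\int S_X(\nabla\varphi)\,dy=\int X\cdot\nabla\varphi\,\Delta\varphi\,dy$ and its polarization. The self-interaction of $\log|y-a_i|$ vanishes by symmetry.

By \eqref{xi}, $|z|-h$ has $L^2$ norm $O(dm)$ on the support of $\phi_i$. Testing \eqref{kato} with $\phi_i(h-|z|)$ therefore gives
\[
\int\phi_i|\nu'|^2=4\pi h\mu(\mathcal D_i)+O(m^2).
\]
Next let $Q$ be a symmetric trace free matrix, and take $X=\phi_iQ(y-da_i)$ in \eqref{fv}. Since $\dv X=0$ in $\mathcal D_i$, we get $|\int\phi_i\,\nu'\cdot Q\nu'|\lesssim m^2+\int|H||X||\nu'|\lesssim m^2\sqrt L$. Hence, by \eqref{hval},
\[
\int\phi_i(\nu'\cdot e)^2\le(\pi r^2+o(1))m^2L .
\]
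Choose $e$ parallel to $F_i$. Then \eqref{force} and the Cauchy--Schwarz inequality give $\int\phi_if^2\ge(16\pi|F_i|^2-o(1))m/L$. Since $|a+b|^2\ge4a\cdot b$,
\[
\sum_i|F_i|^2\ge4r\sum_i\sum_{j\ne i}\frac{a_i\cdot(a_i-a_j)}{|a_i-a_j|^2}=2rk(k-1).
\]
By \eqref{hval} and Lemma \ref{energy}, we conclude that $\eps\ge(32\pi g-o(1))M/L\ge(2g-o(1))\delta/L$ for $g\ge1$. For $g=0$ this inequality of the theorem is trivial.

Step 5. The vertical force.

By the divergence theorem $\int w=2|Z|$, so integrating \eqref{kato} gives $4\pi M=\int fw$. Since $\int w^2\to\frac{8\pi}3$,
\[
\eps\ge(6\pi-o(1))M^2\ge\Big(\frac3{128\pi}-o(1)\Big)\delta^2 .
\]
We have shown that every subsequence has a further subsequence with constant genus along which both inequalities hold. This proves the theorem.
\end{proof}

\section{Optimal rigidity--the examples}\label{s5}

We show that both inequalities of Theorem \ref{main} are sharp. We use $\eps(\Sigma)\le\int(H-2)^2$ and
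\begin{equation}\label{exp}
\int H^2=\int(H-2)^2+4\int(H-1).
\end{equation}
In each example we construct the upper half and reflect it in $z=0$. The surfaces have $\delta>0$, so they are embedded by \cite{LY}.

\begin{lemma}\label{ex0}
For $\eta>0$ there are spheres $\Sigma^r$, converging to two tangent unit spheres as $r\to0$, with $\delta(\Sigma^r)=(16\pi+o(1))r$ and $\eps(\Sigma^r)\le(6\pi+\eta)r^2$.
\end{lemma}
\begin{proof}
Consider a surface of revolution with distance $\varrho$ from the axis and normal $(\sin\psi,-\cos\psi)$. Then $dz=\tan\psi\,d\varrho$ and $H=\varrho^{-1}d(\varrho\sin\psi)/d\varrho$. Let $\Phi\in C^\infty([-1,1])$ be equal to $1$ near $-1$, constant near $0$, and equal to $0$ near $1$. Start at the waist of the unduloid $\varrho\sin\psi=\varrho^2+r$, on which $H=2$, and follow it up to a small fixed value of $\varrho$. Continue up to $\psi=\pi$ along the larger root of
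\[
\varrho\sin\psi=\varrho^2+r\Phi(-\cos\psi).
\]
On this part $d\varrho/d\psi=(1+O(r))\cos\psi$. So the curve is smooth, it ends on a unit sphere, and $H-2=r\Phi'(-\cos\psi)/\cos\psi+O(r^2)$. Thus
\[
\int_{\Sigma^r}(H-2)^2=(4\pi+o(1))r^2\int_{-1}^1\Phi'(c)^2c^{-2}\,dc .
\]
The last integral tends to $\frac32$ as $\Phi$ approximates $(1-c^3)/2$.

With $b=\sin\psi-\varrho$, we have $(H-1)\,d\mathcal H^2=2\pi(\sin\psi\,d\psi-b\,db/\cos\psi)$ along the profile. The first term in the bracket integrates to $1$. The second is $O(r^2)$ outside the unduloid. On the unduloid $b=r/\varrho$ and $\cos^2\psi=(t_+-b^2)(1-t_-/b^2)$, where $t_+=1-2r+O(r^2)$ and $t_-=r^2/t_+$. So the second term integrates to $\sqrt{t_+}+O(r^2|\log r|)=1-r+o(r)$. Hence $\int_{\Sigma^r}(H-1)=8\pi-4\pi r+o(r)$, and we conclude by \eqref{exp}.
\end{proof}

\begin{lemma}\label{exg}
For $g\ge1$, $k=g+1$ and $\eta>0$, there are surfaces $\Sigma^r$ of genus $g$ with $\delta(\Sigma^r)=(16\pi+o(1))kr$ and $\eps(\Sigma^r)\le(32\pi g+\eta)kr/|\log r|$ as $r\to0$.
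\end{lemma}
\begin{proof}
Let $y_1,\dots,y_k$ be the vertices of a regular polygon centred at $0$ with $|y_i|^2=gr/2$. Put $\varrho_i=|y-y_i|$, $\sigma=r^{1/3}$ and $\Lambda=\frac12|\log r|$. Let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
u_0=c+1-\sqrt{1-|y|^2}+r\chi(|y|/\sigma)\sum_j\log\frac{\varrho_j}\sigma,\qquad v_i=u_0-r\log\frac{2\varrho_i}r .
\]
By symmetry we can choose $c$ so that $v_i(y_i)=0$ for all $i$. Let $\ell_i$ be the linear part of $v_i$ at $y_i$. Its gradient is $(2+o(1))y_i$, so $|\nabla\ell_i|^2=(2g+o(1))r$. Fix a small $a>0$ and a smooth function $\theta$ equal to $1$ on $(-\infty,a]$ and to $0$ on $[1-a,\infty)$. Put $\theta_i=\theta(\log(\varrho_i/r)/\Lambda)$ and
\[
u=u_0+\sum_i\Big[r\chi\Big(\frac{\varrho_i}{r^{3/4}}\Big)\Big(\operatorname{arccosh}\frac{\varrho_i}r-\log\frac{2\varrho_i}r\Big)-\theta_i\ell_i-\chi\Big(\frac{\varrho_i}{2r}\Big)(v_i-\ell_i)\Big].
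\]
The graph of $u$ is a catenoid for $r\le\varrho_i\le2r$ and part of a unit sphere for $|y|\ge2\sigma$. Completing the sphere and reflecting, we get a smooth closed surface of genus $g$.

On the upper half we claim that $H-2=-\sum_i\Delta(\theta_i\ell_i)$, up to an error whose squared $L^2$ norm is $o(r/\Lambda)$. There are two regions to check.

Where $\varrho_i\le r^{3/4}$, $u$ is the catenoid plus a function $\zeta$ which vanishes for $\varrho_i\le2r$ and satisfies $|\nabla\zeta|+\varrho_i|D^2\zeta|\lesssim\varrho_i+\sqrt r\,1_{\{\varrho_i\ge r^{1-a/2}\}}$. So the error is $O(1+r^{5/2}\varrho_i^{-3}1_{\{\varrho_i\ge r^{1-a/2}\}})$, and it contributes $O(r^{3/2}+r^{1+2a})$.

In the rest of $D_{2\sigma}$ we use $|H-\Delta u|\lesssim|\nabla u|^2|D^2u|$. The error is $O(\sum_ir^3\varrho_i^{-4}+r\sigma^{-2})$, and it contributes $O(r^{3/2}+r^{4/3})$. This proves the claim.

Since $\Delta(\theta_i\ell_i)=(2\theta'/\Lambda+\theta''/\Lambda^2)\ell_i/\varrho_i^2$, we obtain
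\[
\int_{\Sigma^r}(H-2)^2=2k\,\frac{4\pi|\nabla\ell_i|^2}\Lambda\Big(\int_0^1\theta'^2+o(1)\Big)=\frac{32\pi gkr}{|\log r|}\Big(\int_0^1\theta'^2+o(1)\Big),
\]
and $\int_0^1\theta'^2$ can be taken arbitrarily close to $1$.

On the graph over $D_{2\sigma}$, the divergence theorem gives $\int H\,dy=2|D_{2\sigma}|-2\pi kr$. The area of this graph exceeds that of its projection by $O(\sigma^4+r^2\Lambda)=O(r^{4/3})$. By the Cauchy--Schwarz inequality, replacing $dy$ by the area measure changes $\int(H-1)$ by $O(r^{7/6})$. Comparing with the unit sphere, we find $\int_{\Sigma^r}(H-1)=8\pi-4\pi kr+o(r)$. Now use \eqref{exp}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{top}}]
Take $kr=2(1+\eta)\alpha$ in Lemma \ref{exg}. Then \eqref{will} holds for small $\alpha$, and letting $\eta\to0$ gives the upper bound.

For the lower bound, let $\alpha_n\to0$, and let $\Sigma_n$ have genus at least $g$, with $\delta_n\ge32\pi\alpha_n$ and $\eps_n=O(\alpha_n/|\log\alpha_n|)$. Theorem \ref{BZ} forces $\delta_n\to0$. The function $t/|\log t|$ is increasing, so Theorem \ref{main} applies. It gives $\eps_n\ge(64\pi g-o(1))\alpha_n/|\log\alpha_n|$.
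\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{met}}]
Let $c<24\pi$, and suppose that \eqref{lin} fails with $C=C_{1/4}$ along a sequence with $\alpha_n\to0$. We have $\eps_n\le c\,\delta_n^2/(32\pi)^2$ and $c/(32\pi)^2<\frac3{128\pi}$. By Theorem \ref{main}, $\delta_n$ is bounded away from $0$. Theorem \ref{BZ} then gives $\int_{\Sigma_n}H^2\to16\pi$. So for large $n$ that theorem applies with $\alpha=\frac14$, which is a contradiction.

For $c>24\pi$, take $r=2(1+\eta)\alpha$ in Lemma \ref{ex0} with $\eta$ small.
\end{proof}

\begin{remark}
In Theorem \ref{top} the competitors may have arbitrarily large genus, but $g$ is fixed as $\alpha\to0$. We do not claim that the term $o(1)$ is uniform in $g$.
\end{remark}

\end{document}
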